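\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of Banach's isometric conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banach's isometric conjecture says that a real Banach space is a Hilbert space
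as soon as its subspaces of one finite dimension $n$, with $2\le n<\dim X$, are
mutually isometric. It is a theorem of Gromov for even $n$ and of Lu and Yang
for odd $n$. We give one short proof for all $n$. Like Lu and Yang, we show that
powers of the norm are polynomials. We obtain this from Stokes' theorem on a
hemisphere, with no bundle theory, homotopy groups or degree theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The following question appears in Banach's book of 1932
\cite[Remarks on Chapter~XII]{Banach}.

\begin{problem}[Banach]
Suppose that $X$ is a Banach space, $n$ is an integer with $2\le n<\dim X$, and
any two $n$-dimensional subspaces of $X$ are linearly isometric. Does the norm
of $X$ come from an inner product?
\end{problem}

The assertion that it does is known as Banach's isometric conjecture. Over the
reals, Auerbach, Mazur and Ulam \cite{AMU} proved it for $n=2$, and Dvoretzky
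\cite{Dvoretzky} for infinite-dimensional $X$. Gromov \cite{Gromov} covered all
even $n$, and also all $X$ with $\dim X\ge n+2$. Bor, Hern\'andez-Lamoneda,
Jim\'enez-Desantiago and Montejano \cite{BHJM} added $n\equiv1\pmod 4$,
$n\ne133$, and Ivanov, Mamaev and Nordskova \cite{IMN} added $n=3$.

In 2026, Lu and Yang \cite{LY} completed the real case by treating all odd $n$.
Dai, Deng, Shi, Wu and Yang \cite{DDSWY} then carried their method over to
complex spaces. A solution by a different method is claimed in an earlier
preprint of Zhang \cite{Zhang}.

This paper gives a simpler proof of the whole real case. It relies on none of
the results just listed.

\begin{theorem}[Gromov; Lu and Yang]\label{thm:main}
Let $X$ be a real Banach space and $n$ an integer with $2\le n<\dim X$. If any
two $n$-dimensional subspaces of $X$ are linearly isometric, then $X$ is a
Hilbert space.
\end{theorem}

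In the language of convex bodies, the finite-dimensional case reads as follows.

\begin{theorem}\label{thm:convex}
Let $2\le n<N$. An origin-symmetric convex body in $\R^N$ whose sections by
$n$-dimensional linear subspaces are mutually linearly equivalent is an
ellipsoid.
\end{theorem}

Both statements reduce at once to codimension one.

\begin{theorem}\label{thm:hyperplane}
Let $n\ge2$. A norm on $\R^{n+1}$ for which all hyperplanes through the origin
are linearly isometric is induced by an inner product.
\end{theorem}

The closest earlier work is \cite{LY}. Let $(E,p)$ be one of the normed
hyperplanes. Lu and Yang construct a Lipschitz family of linear isometric
embeddings $A_z:E\to\R^{n+1}$ indexed by the sphere $\Sph^n$. They observe that
a weighted integral of the Jacobian of $z\mapsto A_zy$ is both a polynomial in
$y$ and a nonzero multiple of a power of $p(y)$. Unique factorization then shows
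that $p^2$ is a quadratic form. We keep this strategy, which recalls Milnor's
proof of the hairy ball theorem \cite{Milnor}.

Most of the work in \cite{LY} goes into the family. The isometric embeddings are
made into a Lipschitz principal bundle over $\Sph^n$ by means of moment tensors.
After a reduction of the structure group, Serre's finiteness theorem gives a
self-map of $\Sph^n$ of positive degree along which the bundle pulls back to a
trivial one. A continuous section is then regularized. This requires $n$ to be
odd, and the even case is quoted from \cite{Gromov}.

Our main observation is that the family need not be indexed by a closed
manifold. Take $E=\{v_{n+1}=0\}$, let $D$ be the closed upper hemisphere of
$\Sph^n$, and let $R_x$ be the reflection in $x^\perp$. We use the hyperplanes
$R_xE$ with $x\in D$. Since $D$ is a disk, nothing obstructs a Lipschitz choice
of isometries $A_x:E\to R_xE$. For $x\in\partial D$ we have $R_xE=E$, and the
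form that we integrate vanishes on $E$. So the boundary contributes nothing in
Stokes' theorem, whatever $A_x$ does there. The integral can therefore be
computed with $R_x$ in place of $A_x$, and a suitable weight makes it positive
for both parities of $n$.

A second simplification concerns the Lipschitz regularity. We get it directly,
by always choosing the isometry nearest to the identity. Altogether, the results
used without proof are Rademacher's theorem, Stokes' theorem, unique
factorization of polynomials and the parallelogram characterization of inner
product norms.

Section~\ref{sec:preliminaries} fixes notation and records the consequence of
Stokes' theorem that we need. Section~\ref{sec:family} constructs the isometries
$A_x$. Section~\ref{sec:proofs} evaluates the integral and proves the three
theorems.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n\ge2$. We write $e_1,\dots,e_{n+1}$ for the standard basis of
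$\R^{n+1}$, and $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the standard inner product
and norm. Put
\[
 E=\{v\in\R^{n+1}:v_{n+1}=0\},\qquad
 D=\{x\in\Sph^n:x_{n+1}\ge0\},\qquad
 R_xv=v-2\ip{v}{x}x .
\]
If $x\in\partial D$, then $x\in E$ and hence $R_xE=E$. The maps
\[
 \gamma_t(x)=\frac{tx+(1-t)e_{n+1}}{|tx+(1-t)e_{n+1}|},\qquad 0\le t\le1,
\]
form a smooth homotopy of self-maps of $D$, from the constant map $e_{n+1}$ to
the identity. On $\End(E)$ we use the inner product
$\ip{S}{T}=\operatorname{tr}(S^*T)$ and its norm $|T|$, and $I$ is the identity
operator.

\subsection{The distance between norms}

We equip the set of norms on $E$ with the metric
\[
 \delta(q,q')=\max_{y\in E\setminus\{0\}}
 \Bigl|\log\frac{q(y)}{q'(y)}\Bigr| .
\]
For $T\in\GL(E)$ and $j\in\mathbb Z$ we have
\begin{equation}\label{eq:metric}
 \delta(q\circ T,q'\circ T)=\delta(q,q'),\qquad
 \delta(q\circ T^j,q)\le|j|\,\delta(q\circ T,q).
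\end{equation}
The equality is a change of variable, and together with the triangle inequality
it gives the estimate.

\subsection{A Jacobian integral}

By Rademacher's theorem \cite[Theorem~3.2]{EG}, a Lipschitz map from $D$ to a
Euclidean space is differentiable almost everywhere, with bounded measurable
differential. It is a uniform limit of smooth maps whose differentials are
uniformly bounded and converge to its own almost everywhere. To see this,
identify $D$ with a ball in $\R^n$ by stereographic projection, extend the map
to a Lipschitz map on $\R^n$, and mollify.

A \emph{weight} is a continuous function $\psi:\R^{n+1}\setminus\{0\}\to\R$ with
$\psi(tv)=t^{-n-1}\psi(v)$ for $t>0$. For a weight $\psi$ and a Lipschitz map
$f:D\to\R^{n+1}\setminus\{0\}$, define
\begin{equation}\label{eq:J}
 J_\psi(f)=\int_D\psi(f(x))\,
 \det\bigl(f(x),df_x(w_1),\dots,df_x(w_n)\bigr)\dd x .
\end{equation}
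Here $dx$ is surface measure and $(x,w_1,\dots,w_n)$ is a positively oriented
orthonormal basis of $\R^{n+1}$. The determinant does not depend on the choice
of the $w_i$.

\begin{lemma}\label{lem:stokes}
Let $f_t:D\to\R^{n+1}\setminus\{0\}$, $0\le t\le1$, be a smooth homotopy with
$f_t(\partial D)\subset E$ for all $t$. Then $J_\psi(f_0)=J_\psi(f_1)$ for every
weight $\psi$.
\end{lemma}

\begin{proof}
By uniform approximation on $\Sph^n$, we may assume that $\psi$ is smooth. We
have $J_\psi(f)=\int_Df^*\omega$, where $\omega$ is the $n$-form
\[
 \omega_v(u_1,\dots,u_n)=\psi(v)\det(v,u_1,\dots,u_n)
\]
on $\R^{n+1}\setminus\{0\}$. Euler's identity for homogeneous functions gives
\[
 d\omega=\bigl(\ip{\nabla\psi(v)}{v}+(n+1)\psi(v)\bigr)\,
 dv_1\wedge\dots\wedge dv_{n+1}=0 .
\]
By Stokes' theorem \cite[Theorem~16.25]{Lee}, the pullback of $\omega$ under
$(t,x)\mapsto f_t(x)$ has integral zero over the boundary of $[0,1]\times D$.
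The form $\omega$ restricts to zero on $E\setminus\{0\}$, because any $n+1$
vectors of $E$ are linearly dependent. So the side $[0,1]\times\partial D$
contributes nothing, and the two ends give $J_\psi(f_1)-J_\psi(f_0)=0$.
\end{proof}

\section{A Lipschitz family of isometries}\label{sec:family}

The goal of this section is Theorem~\ref{thm:family}. We first choose isometries
for the norms close to a given one, and then repeat this choice finitely many
times to cover the hemisphere.

\subsection{The nearest isometry}

Fix a norm $p$ on $E$, and let $\cN$ be the set of norms on $E$ that are
linearly isometric to $p$. For $q\in\cN$, the set
\[
 \cI(q)=\{T\in\End(E):q\circ T=p\}
\]
is a nonempty compact subset of $\GL(E)$. Let $T(q)$ be any point of $\cI(q)$
that minimizes $|T-I|$.

\begin{lemma}\label{lem:nearest}
There is $r>0$ such that $q\mapsto T(q)$ is Lipschitz on
$\{q\in\cN:\delta(q,p)<r\}$.
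\end{lemma}

Local choices of isometries were obtained by other means in \cite{BM} for smooth
norms and in \cite[Lemma~3.4]{LY} in general. Step~2 below adapts the limiting
argument from the usual proof of the closed subgroup theorem of von Neumann and
Cartan.

\begin{proof}
\textbf{Step 1.} Show that $T(q)\to I$ as $q\to p$.

Let $q_k\to p$ in $\cN$ and put $T_k=T(q_k)$. This sequence is bounded, since
$p(T_ky)\le e^{\delta(q_k,p)}p(y)$. If a subsequence converges to $S$, then
$p\circ S=p$, so $T_kS^{-1}\in\cI(q_k)$. By minimality,
$|T_k-I|\le|T_kS^{-1}-I|$, and the right side tends to $0$ along the
subsequence. Hence $S=I$, and so $T_k\to I$.

\textbf{Step 2.} Assuming that the lemma fails, find a one-parameter group of
isometries of $p$.

If it fails, there are $q_k,q_k'\to p$ in $\cN$ for which $T_k=T(q_k)$ and
$T_k'=T(q_k')$ satisfy
\[
 \eps_k:=|T_k'-T_k|>k\,\delta(q_k,q_k').
\]
By Step~1, $T_k,T_k'\to I$ and $\eps_k\to0$. After passing to a subsequence,
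$Z_k=(T_k'-T_k)/\eps_k$ converges to some $Z$ with $|Z|=1$. Put
$B_k=T_k^{-1}T_k'$. Then
\[
 B_k=I+\eps_kZ+o(\eps_k),\qquad
 \delta(p\circ B_k,p)=\delta(q_k\circ T_k',\,q_k'\circ T_k')
 =\delta(q_k,q_k')<\eps_k/k .
\]
Fix $t\in\R$ and let $j_k=\lfloor t/\eps_k\rfloor$. Then
$B_k^{j_k}=\exp(j_k\log B_k)\to e^{tZ}$, while \eqref{eq:metric} gives
$\delta(p\circ B_k^{j_k},p)\le|j_k|\eps_k/k\to0$. Therefore $p\circ e^{tZ}=p$.

\textbf{Step 3.} Derive a contradiction from minimality.

For every $q\in\cN$, the curve $t\mapsto T(q)e^{tZ}$ lies in $\cI(q)$. So
$|T(q)e^{tZ}-I|^2$ has a minimum at $t=0$, which gives $\ip{T(q)-I}{T(q)Z}=0$.
Subtract this identity for $q_k$ from the one for $q_k'$ and divide by $\eps_k$:
\[
 \ip{Z_k}{T_k'Z}+\ip{T_k-I}{Z_kZ}=0 .
\]
The left side tends to $|Z|^2=1$, a contradiction.
\end{proof}

\subsection{Isometries over the hemisphere}

From now on, $\|\cdot\|$ is a norm on $\R^{n+1}$ that satisfies the hypothesis
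of Theorem~\ref{thm:hyperplane}, and $p$ is its restriction to $E$. The next
proof is the familiar lifting of a homotopy in small steps; compare
\cite[\S11]{Steenrod}.

\begin{theorem}\label{thm:family}
There is a Lipschitz map $D\to\GL(E)$, $x\mapsto g_x$, such that the operators
$A_x=R_xg_x:E\to\R^{n+1}$ satisfy
\begin{equation}\label{eq:isometry}
 \|A_xy\|=p(y)\qquad\text{for all }x\in D,\ y\in E .
\end{equation}
\end{theorem}

\begin{proof}
Note first that if $x\mapsto L_x$ is a Lipschitz family of injective linear maps
$E\to\R^{n+1}$ on $D$, then the norm $y\mapsto\|L_xy\|$ is a Lipschitz function
of $x$ for the metric $\delta$. Indeed, for $|y|=1$ the numbers $\|L_xy\|$ are
bounded away from zero and are Lipschitz in $x$, uniformly in $y$.

Let $q_x(y)=\|R_xy\|$ for $y\in E$. The space $(E,q_x)$ is isometric to the
hyperplane $R_xE$, so $q_x\in\cN$ by hypothesis. Also $q_{e_{n+1}}=p$. Take $r$
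from Lemma~\ref{lem:nearest}. By uniform continuity, there is an integer $M$
such that the norms $q_{j,x}=q_{\gamma_{j/M}(x)}$ satisfy
\[
 \delta(q_{j+1,x},q_{j,x})<r\qquad\text{for }0\le j<M,\ x\in D .
\]

We construct Lipschitz maps $x\mapsto g_{j,x}\in\GL(E)$ with
$q_{j,x}\circ g_{j,x}=p$, starting from $g_{0,x}=I$. Given $g_{j,x}$, put
$\tilde q_x=q_{j+1,x}\circ g_{j,x}\in\cN$. This norm is a Lipschitz function of
$x$ by the first paragraph, and
$\delta(\tilde q_x,p)=\delta(q_{j+1,x},q_{j,x})<r$ by \eqref{eq:metric}. By
Lemma~\ref{lem:nearest},
\[
 g_{j+1,x}=g_{j,x}\,T(\tilde q_x)
\]
is Lipschitz in $x$, and
$q_{j+1,x}\circ g_{j+1,x}=\tilde q_x\circ T(\tilde q_x)=p$. Since
$q_{M,x}=q_x$, the map $g_x=g_{M,x}$ satisfies \eqref{eq:isometry}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first evaluate $J_\psi$ on all maps of the form $x\mapsto R_xh(x)$, where $h$
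takes values in $E\setminus\{0\}$. The value does not depend on $h$.

\begin{lemma}\label{lem:integral}
Let $h:D\to E\setminus\{0\}$ be Lipschitz and put $f(x)=R_xh(x)$. Then for every
weight $\psi$,
\begin{equation}\label{eq:integral}
 J_\psi(f)=2\int_D(-2x_1)^{n-1}\,\psi(R_xe_1)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Reduce to the constant map $h=e_1$.

By the approximation described in Section~\ref{sec:preliminaries} and dominated
convergence, we may assume that $h$ is smooth. If $h_t:D\to E\setminus\{0\}$ is
a smooth homotopy, then Lemma~\ref{lem:stokes} applies to $f_t(x)=R_xh_t(x)$,
because $R_xE=E$ for $x\in\partial D$. So such a homotopy does not change
$J_\psi(f)$. The homotopy $h\circ\gamma_t$ joins $h$ to a constant. Since
$n\ge2$, a smooth path in $E\setminus\{0\}$ joins this constant to $e_1$.

\textbf{Step 2.} Compute the determinant for $f(x)=R_xe_1=e_1-2x_1x$.

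Choose the basis in \eqref{eq:J} so that $e_1=ax+bw_1$. Then $a=x_1$ and
$a^2+b^2=1$. From $df_x(w)=-2\ip{w}{e_1}x-2aw$ we get
\[
 f(x)=-ax+bw_1,\qquad df_x(w_1)=-2bx-2aw_1,\qquad
 df_x(w_i)=-2aw_i\quad(i\ge2).
\]
The determinant of these vectors is $(2a^2+2b^2)(-2a)^{n-1}=2(-2x_1)^{n-1}$.
\end{proof}

For odd $n$, the next statement is \cite[Lemma~4.4]{LY}.

\begin{lemma}\label{lem:polynomial}
For every even integer $m\ge n+1$, the function $p^m$ is a polynomial on $E$.
\end{lemma}

\begin{proof}
Take the weight $\psi(v)=v_{n+1}^{\,m-n-1}\|v\|^{-m}$. The last coordinate of
$R_xe_1$ is $-2x_1x_{n+1}$, so the right side of \eqref{eq:integral} equals
\[
 c=2\int_D(-2x_1)^{m-2}\,x_{n+1}^{\,m-n-1}\,\|R_xe_1\|^{-m}\dd x .
\]
As $m$ is even and $x_{n+1}\ge0$ on $D$, the integrand is positive almost
everywhere. Thus $c>0$.

Let $g_x$ and $A_x$ be as in Theorem~\ref{thm:family}. For
$y\in E\setminus\{0\}$, apply Lemma~\ref{lem:integral} to $h(x)=g_xy$, so that
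$f(x)=A_xy$. By \eqref{eq:isometry}, the factor $\|f(x)\|^{-m}$ in $\psi(f(x))$
is the constant $p(y)^{-m}$. Hence $J_\psi(f)=c$ becomes
\[
 c\,p(y)^m=\int_D\ip{A_xy}{e_{n+1}}^{m-n-1}
 \det\bigl(A_xy,\,dA_x(w_1)y,\,\dots,\,dA_x(w_n)y\bigr)\dd x .
\]
This holds for $y=0$ as well. At each point $x$ where $A$ is differentiable, the
integrand is a homogeneous polynomial of degree $m$ in $y$. Its coefficients are
bounded measurable functions of $x$, so the integral is also a polynomial
in $y$.
\end{proof}

The passage from Lemma~\ref{lem:polynomial} to $p^2$ is the argument of
\cite[Lemmas~4.5 and~4.6]{LY}, which we repeat.

\begin{proof}[Proof of Theorem~\ref{thm:hyperplane}]
By Lemma~\ref{lem:polynomial}, $P=p^{2n}$ and $Q=p^{2n+2}$ are nonzero
polynomials, and $Q^n=P^{n+1}$. Real polynomials in $n$ variables factor
uniquely into irreducibles. An irreducible factor of multiplicity $\mu$ in $P$
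therefore has multiplicity $(n+1)\mu/n\ge\mu$ in $Q$, so $P$ divides $Q$. Thus
$p^2=Q/P$ is a polynomial. Being homogeneous of degree two, it is a quadratic
form.

Every hyperplane is linearly isometric to $(E,p)$, and any two vectors
$u,v\in\R^{n+1}$ lie in a hyperplane because $n\ge2$. Consequently
\begin{equation}\label{eq:parallelogram}
 \|u+v\|^2+\|u-v\|^2=2\|u\|^2+2\|v\|^2 .
\end{equation}
By the theorem of Jordan and von Neumann \cite{JvN}, a norm that satisfies
\eqref{eq:parallelogram} for all $u,v$ is induced by an inner product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any two vectors of $X$ lie in a subspace of dimension $n+1$, to which
Theorem~\ref{thm:hyperplane} applies. So \eqref{eq:parallelogram} holds
throughout $X$, and $X$ is a Hilbert space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The body is the unit ball of a norm on $\R^N$, and a linear equivalence between
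two sections is an isometry between the corresponding subspaces. By
Theorem~\ref{thm:main}, this norm is Euclidean, so its unit ball is an
ellipsoid.
\end{proof}

\begin{remark}
The use of reflections over a hemisphere goes back to the classical description
of the frame bundle of a sphere \cite[\S23]{Steenrod}, and it shows where the
parity of $n$ enters. The map $x\mapsto R_xe_1$ sends the parts $x_1<0$ and
$x_1>0$ of the interior of $D$ onto the upper and lower open hemispheres, with
Jacobian $2(-2x_1)^{n-1}$. For odd $n$ the two hemispheres are covered with the
same sign. For even $n$ the signs are opposite, and every even weight gives the
integral zero. The factor $v_{n+1}^{\,m-n-1}$ is odd exactly when $n$ is even,
so with our weight the two contributions add in both cases.
\end{remark}

\end{document}
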